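\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\CV}{\boldsymbol{\mathscr V}}
\newcommand{\CCD}{\boldsymbol{\mathscr D}}
\newcommand{\DS}{\boldsymbol{\mathscr{DS}}}
\newcommand{\B}{\mathbf B}
\newcommand{\K}{\mathbf K}
\newcommand{\Lalg}{\mathbf L}
\newcommand{\X}{\boldsymbol X}
\newcommand{\E}{\mathsf E}
\newcommand{\two}{\mathbf 2}
\newcommand{\mbt}{\mathbf t}
\newcommand{\mbf}{\mathbf f}
\newcommand{\Seq}{\mathfrak S}
\newcommand{\Two}{\mathfrak T}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{Product representation for default bilattices:\\ an equational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

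\begin{abstract}
Default bilattices model reasoning in which some pieces of information take
precedence over others. Cabrer, Craig and Priestley proved that each algebra in
the variety generated by the $n$-level default bilattice is a product, of a
suitable kind, built from a sequence of distributive lattices. Their argument
passes through a multisorted natural duality. We give a short direct proof. One
family of unary terms supplies the lattices, the homomorphisms linking them and
the isomorphism onto the product, and everything to be verified is an identity
of the generating algebra. No duality, no structure theory of varieties and no
choice principle is required. We then recover the converse of the theorem and
the associated categorical equivalence.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Our purpose is to give an elementary proof of the Product Representation Theorem
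for default bilattices, due to Cabrer, Craig and Priestley
\cite[Theorem~6.1]{CCP}. The theorem concerns the variety $\CV_n$ generated by
$\K_n$, a finite algebra of truth values which allows for $n$ levels of default
and which originates in the work of Ginsberg~\cite{Gins}. It asserts that every
member of $\CV_n$ can be assembled from $n+1$ bounded distributive lattices, each
linked to the next by a homomorphism.

Some background will help to place the argument. A bounded interlaced bilattice
is isomorphic to a product $\Lalg\odot\Lalg$, and the lattice $\Lalg$ can be found
inside the bilattice as the image of a unary term; see Avron~\cite{Avron} and,
for the history, Davey~\cite{Davey}. Cabrer and Priestley~\cite{CP} turned this
into a general method, in which terms carry a product representation from a
generating algebra to its variety. Their main theorem deals with algebras whose
universe is a full square, and so does not apply to the seven-element
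algebra~$\K_1$.

Default bilattices are not interlaced, and they have been approached instead
through natural duality theory~\cite{CD}, both in \cite{CCP} and, for a different
family, in~\cite{CDH}. The proof in \cite{CCP}, the only earlier one known to us,
has several stages. The subalgebras of $\K_n^2$ are classified, and J\'onsson's
Lemma identifies the subdirectly irreducible members of~$\CV_n$. The Multisorted
NU Strong Duality Theorem then gives a duality, which is simplified by
entailment. Finally the dual category is characterised, and Priestley duality
translates its objects into sequences of lattices.

We shall bypass all these stages by means of the terms
\[
e_i(x)=((x\otimes\mbt_i)\oplus\mbf_i)\vee\bot\qquad(0\le i\le n).
\]
For $\B\in\CV_n$, the $i$th lattice will be $e_i(B)$, the linking map into it will
be $e_i$ itself, and the $i$th pair of coordinates of $x$ will be
$(e_i(x),e_i(\neg x))$. The only general fact used is that an identity true in
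$\K_n$ is true throughout~$\CV_n$.

The underlying strategy is an established one. Besides~\cite{CP}, we mention the
monotone representation of elements of Post algebras (see
Epstein~\cite{Epstein}), of which Lemma~\ref{lem:ids}(iii) below is an analogue,
and the use of idempotent terms to recover an algebra in the work of
McKenzie~\cite{McK} and in relational tame congruence theory
(see~\cite{Behrisch}). Default sequences and the formulae for their products are
taken from~\cite{CCP}. Also, the equalities $\top_i\vee\bot=\mbt_i$ and
$\mbf_i\vee\bot=\bot$, which make $e_i$ work, are exploited there in the
classification of subalgebras. What we contribute is the choice of the terms
$e_i$ and the observation that they yield the whole representation. No result of
\cite{CCP} is assumed.

The paper is organised as follows. Section~\ref{sec:defs} contains the
definitions and represents $\K_n$ itself. The theorem is proved in
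Section~\ref{sec:rep} (Theorem~\ref{thm:main}). The last two sections are not
needed for that proof, but supply the further information which accompanies the
theorem in~\cite{CCP}. Section~\ref{sec:equiv} shows that every product lies in
$\CV_n$ and that the construction is a categorical equivalence.
Section~\ref{sec:dual} shows that the product agrees with the one defined through
duality.

\section{Prioritised default bilattices and default sequences}\label{sec:defs}

Let $n\ge0$. The algebra $\K_n=(K_n;\otimes,\oplus,\wedge,\vee,\neg,\bot,\top)$ has
elements $\mbt_i,\mbf_i,\top_i$, for $0\le i\le n$, and one further element
$\top_{n+1}$. Its constants are $\top=\top_0$ and $\bot=\top_{n+1}$. The
operations $\otimes$ and $\oplus$ are meet and join for the \emph{knowledge
order}, which is generated by
\[
\top_{i+1}<_k\mbt_i<_k\top_i\quad\text{and}\quad
\top_{i+1}<_k\mbf_i<_k\top_i\qquad(0\le i\le n).
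\]
The operations $\wedge$ and $\vee$ are meet and join for the \emph{truth order},
which is generated by
\[
\mbf_0<_t\dots<_t\mbf_n<_t\bot<_t\mbt_n<_t\dots<_t\mbt_0
\quad\text{and}\quad \mbf_i<_t\top_i<_t\mbt_i\qquad(0\le i\le n).
\]
Negation exchanges $\mbt_i$ with $\mbf_i$ and fixes the other elements, so that
$x\vee y=\neg(\neg x\wedge\neg y)$. We put $\CV_n=\mathbb{HSP}(\K_n)$. The recursion
\[
\mbt_i=\top_i\vee\bot,\qquad \mbf_i=\neg\mbt_i,\qquad
\top_{i+1}=\mbt_i\otimes\mbf_i
\]
names each element of $K_n$ by a constant term, and we use these names in every
member of~$\CV_n$.

We next recall the product construction of \cite[Section~6]{CCP}. Let $\CCD$ be
the category of bounded distributive lattices, the one-element lattice included.
An \emph{$n$-default sequence} is a diagram
\[
\Seq=\Lalg_0\xrightarrow{h_1}\Lalg_1\xrightarrow{h_2}\cdots\xrightarrow{h_n}\Lalg_n
\]
in $\CCD$ in which every element of the form $h_i(u)$ has a complement $h_i(u)^*$
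in~$\Lalg_i$. A tuple $a\in L_0^2\times\dots\times L_n^2$ has a pair
$(a_{i,\mbt},a_{i,\mbf})$ at each \emph{level}~$i$. To treat all levels alike, we
read any expression $h_0(\cdots)$ as the element $0$ of~$\Lalg_0$. We write
\[
\overline a_i=h_i(a_{i-1,\mbt}\vee a_{i-1,\mbf}),
\]
and call $a$ \emph{admissible} if $\overline a_i\le a_{i,\mbt}\wedge a_{i,\mbf}$ for
all~$i$.

The algebra $\Seq\odot\Seq$ has the admissible tuples as its elements. Its
operations $\otimes,\oplus,\bot,\top$ are the coordinatewise meet, join, $0$
and~$1$, and $\neg$ exchanges the two entries at each level. The tuple
$c=a\wedge b$ is defined, by recursion on~$i$, by
\begin{equation}\label{eq:meet}
\begin{aligned}
c_{i,\mbt}&=(a_{i,\mbt}\wedge b_{i,\mbt})\vee\overline c_i,\\
c_{i,\mbf}&=(a_{i,\mbf}\wedge h_i(a_{i-1,\mbt})^*)\vee
            (b_{i,\mbf}\wedge h_i(b_{i-1,\mbt})^*)\vee\overline c_i,
\end{aligned}
\end{equation}
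and $a\vee b=\neg(\neg a\wedge\neg b)$. These are the coordinate formulae
of~\cite{CCP}. The admissible tuples form a bounded sublattice because the $h_i$
are $\CCD$-morphisms. Closure under $\neg$ is clear, and closure under $\wedge$ is
built into~\eqref{eq:meet}.

There is a convenient generating set. For $u\in L_j$, let $\eps_j(u)$ be the
admissible tuple whose pair at level $i$ is
\[
(0,0)\ \text{ if } i<j,\qquad (u,0)\ \text{ if } i=j,\qquad
(w,w)\ \text{ with } w=h_i\cdots h_{j+1}(u)\ \text{ if } i>j.
\]
If $a$ is admissible, then induction on the level shows that $\eps_j(a_{j,\mbt})$
lies below $a$ coordinatewise, and the two tuples agree in the coordinate
$(j,\mbt)$. Applying this also to $\neg a$, we obtain
\begin{equation}\label{eq:gen}
a=\bigoplus_{j=0}^n\bigl(\eps_j(a_{j,\mbt})\oplus\neg\eps_j(a_{j,\mbf})\bigr).
\end{equation}

Let $\Two_n$ be the $n$-default sequence in which each lattice is the two-element
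lattice $\two$ and each map is the identity. The following isomorphism appears in
\cite[Example~6.2]{CCP} as an illustration of the theorem. For us it is the
starting point, and we prove it in full.

\begin{lem}\label{lem:Kn}
There is an isomorphism $\chi\colon\K_n\to\Two_n\odot\Two_n$ given by
\[
\chi(x)_{i,\mbt}=1\iff x\ge_k\mbt_i,\qquad
\chi(x)_{i,\mbf}=1\iff x\ge_k\mbf_i.
\]
\end{lem}

\begin{proof}
A tuple is admissible exactly when every pair after its first non-zero pair is
$(1,1)$. The map $\chi$ sends $\bot$ to the zero tuple, and sends
$\mbt_i,\mbf_i,\top_i$ to the admissible tuples whose first non-zero pair occurs
at level $i$ and is, respectively, $(1,0),(0,1),(1,1)$. Hence $\chi$ is an
isomorphism of the bounded knowledge lattices and preserves~$\neg$. It remains to
treat~$\wedge$.

Let $a,b,c$ be the images of $x,y,x\wedge y$. We verify \eqref{eq:meet} at a given
level~$i$. Consider
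\[
I=\{\,w\mid w\le_k\top_i\,\}=\{\,w\mid \mbf_i\le_t w\le_t\mbt_i\,\},
\]
the set of elements whose images vanish at all levels less than~$i$. If
$x\wedge y\notin I$, then $\overline c_i=1$ and both equations read $1=1$. So
assume that $x\wedge y\in I$. Then $\overline c_i=0$ and $x,y\ge_t\mbf_i$. Thus
each of $x,y$ either lies in $I$ or belongs to the chain $\{\,\mbt_j\mid j<i\,\}$,
and they cannot both belong to this chain. By symmetry there are two cases.

\smallskip
\noindent\textbf{Case 1:} $x=\mbt_j$ with $j<i$, and $y\in I$.
Here $c=b$. Since $a_{i-1,\mbt}=a_{i,\mbt}=1$ and $b_{i-1,\mbt}=0$, the right-hand
sides of \eqref{eq:meet} are $b_{i,\mbt}$ and $b_{i,\mbf}$, as required.

\smallskip
\noindent\textbf{Case 2:} $x,y\in I$.
The equations now read $c_{i,\mbt}=a_{i,\mbt}\wedge b_{i,\mbt}$ and
$c_{i,\mbf}=a_{i,\mbf}\vee b_{i,\mbf}$. For $w\in I$ we have, with $\mbf_{n+1}$ read
as~$\bot$,
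\[
\chi(w)_{i,\mbt}=1\iff w\ge_t\top_i,\qquad
\chi(w)_{i,\mbf}=0\iff w\ge_t\mbf_{i+1}.
\]
Both equations follow, since $x\wedge y$ lies above a given element exactly when
$x$ and $y$ both do.
\end{proof}

\section{The Product Representation Theorem}\label{sec:rep}

Our aim now is to express the coordinates of Lemma~\ref{lem:Kn} by terms, so that
they make sense in any member of~$\CV_n$. For $0\le i\le n$ let
\[
e_i(x)=((x\otimes\mbt_i)\oplus\mbf_i)\vee\bot.
\]
In $\K_n$, the element $(x\otimes\mbt_i)\oplus\mbf_i$ is $\top_i$ if $x\ge_k\mbt_i$
and is $\mbf_i$ otherwise. Therefore, in~$\K_n$,
\begin{equation}\label{eq:e}
e_i(x)=\begin{cases}\mbt_i&\text{if }x\ge_k\mbt_i,\\ \bot&\text{otherwise.}\end{cases}
\end{equation}
To provide complements we use, for $1\le i\le n$, the term
$d_i(x)=e_i((\neg x\oplus\mbt_i)\vee\bot)$. It satisfies
\begin{equation}\label{eq:d}
d_i(\bot)=e_i(\mbt_i\vee\bot)=\mbt_i,\qquad
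d_i(\mbt_{i-1})=e_i(\mbf_{i-1}\vee\bot)=\bot.
\end{equation}

\begin{lem}\label{lem:ids}
Let $\B\in\CV_n$. Then $(B;\otimes,\oplus,\bot,\top)\in\CCD$ and the following hold
for all $x\in B$.
\begin{enumerate}
\item[\upshape(i)] Each $e_i$ preserves $\otimes$ and $\oplus$, and
$e_i(\bot)=\bot$ and $e_i(\top)=\mbt_i$. If $i\ge1$, then $e_i(\mbt_{i-1})=\mbt_i$.
\item[\upshape(ii)] If $i\ge1$ and $u=e_{i-1}(x)$, then
$e_i(u)\otimes d_i(u)=\bot$ and $e_i(u)\oplus d_i(u)=\mbt_i$.
\item[\upshape(iii)] $x=\bigoplus_{i=0}^n\bigl(e_i(x)\oplus\neg e_i(\neg x)\bigr)$.
\item[\upshape(iv)] If $u=e_j(x)$, then $(e_i(u),e_i(\neg u))$ equals
\[
(\bot,\bot)\ \text{ if } i<j,\qquad (u,\bot)\ \text{ if } i=j,\qquad
(w,w)\ \text{ with } w=e_i\cdots e_{j+1}(u)\ \text{ if } i>j.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Every assertion is a set of identities, so we may assume that $\B=\K_n$ and
use~\eqref{eq:e}. Distributivity and (i) follow from Lemma~\ref{lem:Kn}. In (ii)
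we have $u\in\{\bot,\mbt_{i-1}\}$, and \eqref{eq:d} applies. Statement (iii) says
that $x$ is the join of those elements $\mbt_i$ and $\mbf_i$ which lie below it in
the knowledge order; this holds because $\top_i=\mbt_i\oplus\mbf_i$. In (iv),
either $u=\bot$ and all entries are $\bot$, or $u=\mbt_j$. In the latter case
$w=\mbt_i$, and we need only note that $\mbt_j\ge_k\mbt_i$ exactly when $i\ge j$,
while $\mbf_j\ge_k\mbt_i$ exactly when $i>j$.
\end{proof}

Given $\B\in\CV_n$, we define
\[
\Lalg_i=(e_i(B);\otimes,\oplus,\bot,\mbt_i)\quad(0\le i\le n),\qquad
h_i=e_i{\restriction}_{L_{i-1}}\quad(1\le i\le n).
\]
By Lemma~\ref{lem:ids}(i) these are objects and morphisms of~$\CCD$. For
$u\in L_{i-1}$, the element $d_i(u)$ lies in $L_i$ by its form, and it is the
complement of $h_i(u)$ by Lemma~\ref{lem:ids}(ii). So we have an $n$-default
sequence, which we denote by~$\Seq(\B)$.

\begin{thm}[Product Representation Theorem]\label{thm:main}
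Let $n\ge0$ and $\B\in\CV_n$. Then
\[
\eta_\B\colon x\longmapsto\bigl(e_i(x),e_i(\neg x)\bigr)_{0\le i\le n}
\]
is an isomorphism from $\B$ onto $\Seq(\B)\odot\Seq(\B)$.
\end{thm}

\begin{proof}
The lattice operations, bounds, linking maps and complements in $\Seq(\B)$ are
given by terms which do not depend on~$\B$. Hence the assertion that $\eta_\B$
takes admissible values and preserves the operations amounts, level by level, to
a fixed list of identities. For instance, put
$r_i(x)=e_i(e_{i-1}(x)\oplus e_{i-1}(\neg x))$ for $i\ge1$. Admissibility says that
$r_i(x)=r_i(x)\otimes e_i(x)\otimes e_i(\neg x)$, and \eqref{eq:meet} says that
\begin{align*}
e_i(x\wedge y)&=(e_i(x)\otimes e_i(y))\oplus r_i(x\wedge y),\\
e_i(\neg(x\wedge y))&=(e_i(\neg x)\otimes d_ie_{i-1}(x))\oplus
(e_i(\neg y)\otimes d_ie_{i-1}(y))\oplus r_i(x\wedge y),
\end{align*}
where the expressions involving $r_i$ or $d_i$ are omitted if $i=0$. When
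$\B=\K_n$, equation \eqref{eq:e} gives $L_i=\{\bot,\mbt_i\}$, and identifies
$\Seq(\B)$ with $\Two_n$ and $\eta_\B$ with~$\chi$. By Lemma~\ref{lem:Kn}, all the
identities on the list hold in $\K_n$, and so they hold throughout~$\CV_n$. Thus
$\eta_\B$ is always a homomorphism into $\Seq(\B)\odot\Seq(\B)$.

It is injective by Lemma~\ref{lem:ids}(iii). Lemma~\ref{lem:ids}(iv) says that
$\eta_\B(u)=\eps_j(u)$ for all $u\in L_j$. These tuples generate the product,
by~\eqref{eq:gen}, and so $\eta_\B$ is surjective.
\end{proof}

\section{An equivalence of categories}\label{sec:equiv}

We turn to the converse, and start from an arbitrary $n$-default
sequence~$\Seq$. Here we call on the Prime Ideal Theorem, in the form that the
$\CCD$-morphisms from any $\Lalg\in\CCD$ into $\two$ separate the points of
$\Lalg$ \cite[Chapter~10]{ILO}.

For each $m$ we identify $\K_m$ with $\Two_m\odot\Two_m$, by Lemma~\ref{lem:Kn}.
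Let $m\le n$ and $p\in\CCD(\Lalg_m,\two)$. Define $p_i\in\CCD(\Lalg_i,\two)$, for
$i\le m$, by $p_m=p$ and $p_{i-1}=p_i\circ h_i$, and put
\[
\widehat p(a)=\bigl(p_i(a_{i,\mbt}),p_i(a_{i,\mbf})\bigr)_{0\le i\le m}.
\]

\begin{prop}\label{prop:converse}
The maps $\widehat p\colon\Seq\odot\Seq\to\K_m$, for $m\le n$ and
$p\in\CCD(\Lalg_m,\two)$, are homomorphisms and together they separate points.
Consequently $\Seq\odot\Seq\in\CV_n$.
\end{prop}

\begin{proof}
At level $i$, the definition of the product refers only to levels $i$ and $i-1$.
The maps $p_i$ commute with the linking maps and preserve lattice operations,
bounds and complements. So $\widehat p$ is a homomorphism. If $a$ and $b$ differ
at level $m$, then some $p\in\CCD(\Lalg_m,\two)$ detects this, and
$\widehat p(a)\ne\widehat p(b)$. Thus $\Seq\odot\Seq$ embeds in a direct product of
copies of $\K_0,\dots,\K_n$. Each $\K_m$ lies in $\CV_n$, since truncation after
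level $m$ is a homomorphism from $\K_n$ onto~$\K_m$.
\end{proof}

Let $\DS_n$ be the category of $n$-default sequences, a morphism being a family
of $\CCD$-morphisms $\Lalg_i\to\Lalg_i'$ which commutes with the linking maps.
Applying such a family coordinatewise makes $\Seq\mapsto\Seq\odot\Seq$ a functor.
Homomorphisms commute with terms, so restriction makes $\B\mapsto\Seq(\B)$ a
functor too.

\begin{thm}\label{thm:equiv}
These two functors set up an equivalence between $\CV_n$ and $\DS_n$.
\end{thm}

\begin{proof}
The isomorphisms $\eta_\B$ are given by terms, and so are natural in~$\B$. For the
other composite we claim that, in $\Seq\odot\Seq$,
\begin{equation}\label{eq:eeps}
e_j(a)=\eps_j(a_{j,\mbt}).
\end{equation}
In $\K_n$ this is~\eqref{eq:e}. In general, let $p\in\CCD(\Lalg_m,\two)$ and take
$x\in K_n$ whose truncation after level $m$ is $\widehat p(a)$. Then
$\widehat p(e_j(a))$ is the truncation of $e_j(x)=\eps_j(x_{j,\mbt})$. So is
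$\widehat p(\eps_j(a_{j,\mbt}))$: if $j>m$ both tuples are zero, and if $j\le m$ we
use $x_{j,\mbt}=p_j(a_{j,\mbt})$ and $p_i\circ h_i\circ\dots\circ h_{j+1}=p_j$. The
claim now follows from Proposition~\ref{prop:converse}.

By \eqref{eq:eeps}, the lattice embedding $\eps_j$ maps $\Lalg_j$ onto the image of
$e_j$, and $e_j(\eps_{j-1}(u))=\eps_j(h_j(u))$ for $u\in L_{j-1}$. Hence
$(\eps_0,\dots,\eps_n)$ is an isomorphism from $\Seq$ onto the default sequence
associated with $\Seq\odot\Seq$. It is natural because morphisms in $\DS_n$
preserve $0$ and commute with the linking maps.
\end{proof}

\section{Relating the product to its description by duality}\label{sec:dual}

In \cite{CCP} the operations of $\Seq\odot\Seq$ are first obtained by transport
along a bijection $\iota$ onto an algebra of continuous maps, and the coordinate
formulae are derived afterwards. We finish by confirming that the two definitions
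agree. For this we need Priestley's representation theorem
\cite[Chapter~11]{ILO}: if $\Lalg\in\CCD$ and $\CCD(\Lalg,\two)$ carries the order
and topology inherited from $\two^L$, then the continuous order-preserving maps
$\CCD(\Lalg,\two)\to\two$ are exactly the evaluations at elements of~$L$.

Let $\X$ consist of the ordered spaces $X_m=\CCD(\Lalg_m,\two)$, for $0\le m\le n$,
together with the maps $p\mapsto p\circ h_m$. Give $K_m$ the discrete topology and
the order in which $x\sqsubseteq y$ means that $x=y$ or $x\le_k y\le_k\top_m$. In
coordinates, $x\sqsubseteq y$ says that $x$ and $y$ agree at all levels less than
$m$ and that $x\le y$ at level~$m$. Let $\E(\X)$ be the set of families of
continuous order-preserving maps $\varphi_m\colon X_m\to(K_m;\sqsubseteq)$ such
that, for $m\ge1$, the truncation of $\varphi_m(p)$ after level $m-1$ is
$\varphi_{m-1}(p\circ h_m)$. Operations on such families are performed pointwise.
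Define
\[
\iota(a)_m(p)=\widehat p(a).
\]
Reading off $\widehat p(a)$ from its first non-zero pair gives precisely the
recursive definition of $\iota$ in \cite[Section~6]{CCP}.

\begin{prop}
The map $\iota$ is an isomorphism from $\Seq\odot\Seq$ onto $\E(\X)$.
\end{prop}

\begin{proof}
By construction the maps $\iota(a)_m$ are continuous and compatible with
truncation. If $p\le q$ in $X_m$, then $p$ and $q$ agree on complemented elements.
Hence $p_i=q_i$ for $i<m$, and so $\widehat p(a)\sqsubseteq\widehat q(a)$. Thus
$\iota(a)\in\E(\X)$, and $\iota$ is an embedding by
Proposition~\ref{prop:converse}.

Now let $\varphi\in\E(\X)$. The two coordinates of $\varphi_m$ at level $m$ are
continuous order-preserving maps $X_m\to\two$, and so are the evaluations at
certain elements $a_{m,\mbt},a_{m,\mbf}$ of~$L_m$. By compatibility with
truncation,
\[
\varphi_m(p)=\bigl(p_i(a_{i,\mbt}),p_i(a_{i,\mbf})\bigr)_{0\le i\le m}.
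\]
This tuple is admissible, so $p(\overline a_m)\le p(a_{m,\mbt}\wedge a_{m,\mbf})$ for
all $p\in X_m$. Therefore $a$ is admissible, and $\varphi=\iota(a)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avron} A. Avron, The structure of interlaced bilattices,
Math. Structures Comput. Sci. 6 (1996) 287--299.

\bibitem{Behrisch} M. Behrisch, Relational tame congruence theory,
lecture slides, BLAST, Boulder, 2010.

\bibitem{CCP} L.M. Cabrer, A.P.K. Craig, H.A. Priestley, Product representation
for default bilattices: an application of natural duality theory,
J. Pure Appl. Algebra 219 (2015) 2962--2988. Numbering follows arXiv:1311.0710.

\bibitem{CP} L.M. Cabrer, H.A. Priestley, A general framework for product
representations: bilattices and beyond, Log. J. IGPL 23 (2015) 816--841
(arXiv:1503.06921).

\bibitem{CD} D.M. Clark, B.A. Davey, Natural Dualities for the Working
Algebraist, Cambridge University Press, 1998.

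\bibitem{CDH} A.P.K. Craig, B.A. Davey, M. Haviar, Expanding Belnap: dualities
for a new class of default bilattices, Algebra Universalis 81 (2020), Article 50
(arXiv:1808.09636).

\bibitem{Davey} B.A. Davey, The product representation theorem for interlaced
pre-bilattices: some historical remarks, Algebra Universalis 70 (2013) 403--409.

\bibitem{ILO} B.A. Davey, H.A. Priestley, Introduction to Lattices and Order,
second edition, Cambridge University Press, 2002.

\bibitem{Epstein} G. Epstein, The lattice theory of Post algebras,
Trans. Amer. Math. Soc. 95 (1960) 300--317.

\bibitem{Gins} M.L. Ginsberg, Multivalued logics: a uniform approach to inference
in artificial intelligence, Computational Intelligence 4 (1988) 265--316.

\bibitem{McK} R. McKenzie, An algebraic version of categorical equivalence for
varieties and more general algebraic categories, In: Logic and Algebra
(Pontignano, 1994), Lecture Notes in Pure and Appl. Math. 180, 211--243,
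Dekker, 1996.

\end{thebibliography}
\end{document}
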